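\documentclass[aps,onecolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Exact threshold for islands, stopping and acceleration in a dissipative Fermi-Ulam model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The complete Fermi-Ulam model with dry friction and an electric field is studied analytically, for every wall amplitude $0<\varepsilon\le 1/20$. With $A$ the electric force minus the kinetic friction, we prove that (i) if $|A|>\varepsilon/\pi$, every orbit undergoes Fermi acceleration ($A>0$) or stops ($A<0$); (ii) islands of regular motion exist for every $|A|<\varepsilon/\pi$, so the threshold is exact; and (iii) if $|A|\ge5\varepsilon^2$, almost every orbit outside a bounded invariant set accelerates or stops, following an explicit square-root law. In planar billiards dry friction excludes conservative islands, but in the breathing circle the one-dimensional islands attract an open set of trajectories that never stop.
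\end{abstract}

\maketitle

\section{Introduction}

A particle bouncing between a fixed wall and an oscillating one is the simplest mechanical test of Fermi's explanation of fast cosmic rays \cite{Fermi,Ulam}. In this Fermi-Ulam model (FUM) the collision map preserves area. For a smooth periodic wall motion, invariant spanning curves keep the velocity bounded \cite{Pust}. Unlimited growth of the energy, or Fermi acceleration (FA), therefore requires a change in the model.

Dissipation is expected to replace the Kolmogorov-Arnold-Moser (KAM) islands by attractors, although area-preserving regions were found in a simplified FUM with drag \cite{LM}. Ladeira and Leonel \cite{LL} introduced a FUM in which the particle slides with dry friction and is driven by an electric field. For two parameter sets of the complete model they observed numerically that islands coexist with orbits that stop, or with orbits that accelerate. They approximated the decay of the velocity by a Taylor series, and suggested that similar islands occur in two-dimensional billiards with friction.

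The closest later works concern a forced oscillator with dry friction between fixed walls. Gendelman, Kravetc and Rachinskii \cite{GKR} unfolded its trajectories and showed that area is preserved as long as the velocity does not vanish. Their simulations show the islands disappearing at a critical friction. Thiam \cite{Thiam} proved a KAM theorem for that oscillator, with non-resonance and non-zero twist as hypotheses. For the standard map with a drift, which has a similar structure, there are perturbative estimates of island sizes \cite{GRF} and bounds on the drift that destroys the periodic orbits of a given rotation number \cite{LZ}. These results do not determine when all bounded motion disappears.

In this work we settle that question for the complete model of Ref.~\cite{LL}. Let $\varepsilon\le1/20$ be the amplitude of the wall and $A$ the net force on the sliding particle. The main result is that bounded motion that never stops exists \emph{if and only if} $|A|\le\varepsilon/\pi$. Above this value, a monotonicity inequality excludes periodic, quasi-periodic and chaotic orbits at once. Below it, we compute the twist coefficient in closed form and obtain islands with no exceptional values of $A$. We also determine the fate of almost every orbit for $|A|\ge5\varepsilon^2$, and examine the suggestion about planar billiards. The unfolding follows Ref.~\cite{GKR}, and the adiabatic variables are adapted from the conservative FUM \cite{Zh,DD}. No simulation is used.

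Section~\ref{model} defines the model and contains the proofs. Section~\ref{conclusions} collects the conclusions and the cases left open.

\section{The model}
\label{model}

We use the dimensionless variables of Ref.~\cite{LL}. The moving wall is at $X=\varepsilon\cos t$ and the fixed wall at $X=1$, so their distance is
\[
L(t)=1-\varepsilon\cos t .
\]
Throughout, $0<\varepsilon\le1/20$. The particle has position $X$ and velocity $V$. It is recharged at each contact, so the electric force $f_e\ge0$ points away from the wall last touched. With $f_k$ the kinetic friction and $f_s\ge f_k$ the maximal static friction, the parameters are
\[
A=f_e-f_k,\qquad B=f_e+f_k,\qquad C=f_e-f_s .
\]
The speed changes at rate $A$ when the particle moves along the electric force, and decreases at rate $B$ when it moves against it. A particle at rest starts to move by itself only if $C>0$, which is impossible when $A<0$. The case $A<0$ includes pure friction, $f_e=0$.

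Collisions are elastic, so the moving wall sends $V$ to $-V-2\varepsilon\sin t$. A slow particle may hit this wall several times in a row, or become locked to it. About locking we use only that the particle then has the velocity of the wall. We say that an orbit \emph{stops} if it is permanently at rest after a finite time.

\subsection{The complete map}
\label{map}

Put $z=X-1$ on the way to the fixed wall and $z=1-X$ on the way back, and let $U=|V|$. As long as the particle hits the walls alternately,
\begin{equation}
\dot z=U,\quad \dot U=A\quad\mbox{for } |z|<L,\qquad (L,U)\mapsto(-L,\,U-2\dot L)\quad\mbox{at a collision}.
\label{flow}
\end{equation}
From now on a collision means one with the moving wall. We call a solution of Eq.~(\ref{flow}) \emph{regular} while $U>\varepsilon$. The particle is then faster than the wall, so a regular solution is a true motion of the model and its collisions are transversal. The substitution
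\begin{equation}
z(t)\mapsto -z(-t),\qquad U(t)\mapsto U(-t)
\label{reversal}
\end{equation}
turns regular solutions for $A$ into regular solutions for $-A$.

Let $t_n$ be the collision times, $\phi_n=t_n \bmod 2\pi$, $T_n=t_{n+1}-t_n$, and let $V_n$ be the outgoing velocity. The map $F:(\phi_n,V_n)\mapsto(\phi_{n+1},V_{n+1})$ is given by
\begin{equation}
V_nT_n+\tfrac12AT_n^2=L(t_n)+L(t_{n+1}),\qquad V_{n+1}=V_n+AT_n-2\dot L(t_{n+1}).
\label{F}
\end{equation}
We take $\Omega=\{(\phi,V):V>\varepsilon\}$ as the phase space, and define $F$ where the motion is regular up to and including the next collision. There $F$ is analytic and injective.

The speed relative to the wall, $R=V+\dot L$, is the same just before and just after a collision. The Poincar\'e-Cartan form $U\,dz-(U^2/2-Az)\,dt$ of the flight restricts on $z=\mp L$ to $-(R^2/2-\dot L^2/2\pm AL)\,dt$. Its exterior derivative is $-R\,dR\wedge dt$ at both ends. Hence $F$ preserves the area
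\begin{equation}
d\mu=(V+\varepsilon\sin\phi)\,dV\,d\phi .
\label{area}
\end{equation}

We shall also need the variables $y=z/L\in[-1,1]$ and $I=LU-z\dot L$. The quantity $I$ is positive on regular motions and continuous at collisions, where it equals $LR$. Between collisions,
\begin{equation}
\dot y=I/L^2,\qquad \dot I=AL-z\ddot L .
\label{yI}
\end{equation}
Since $\dot I$ is bounded and $y$ increases by $2$ in each flight, regular collisions cannot accumulate in finite time.

Let us show that for $|A|\ge5\varepsilon^2$ the regular motions are the only ones that continue indefinitely.

Suppose first that $A\ge5\varepsilon^2$. After leaving the fixed wall the particle travels at least $1-\varepsilon$, and arrives with $U^2\ge2A(1-\varepsilon)>9\varepsilon^2$. It rebounds with $V>\varepsilon$ and returns to the fixed wall. Thus $F$ is defined on all of $\Omega$, and every motion that touches the fixed wall enters $\Omega$.

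Suppose now that $A\le-5\varepsilon^2$. A particle that ceases to visit the fixed wall stops. This is clear if it never touches the moving wall again. Otherwise, after that contact, $V$ can become negative only through a contact at $X<\varepsilon$, so $V<0$ implies $X<\varepsilon$. At the next time $t\in2\pi\mathbb Z$ we have $X\ge\varepsilon$, and hence $V\ge0$. The wall cannot push the particle again, and it slides to rest.

Next, a particle that leaves the moving wall with $V\le3\varepsilon$ advances at most $9\varepsilon^2/(2|A|)\le0.9<1-\varepsilon$, and does not reach the fixed wall in that flight. Any contact with the moving wall leaves $V\ge-\varepsilon$, and sliding preserves this bound. Every further contact in a row therefore leaves $V\le3\varepsilon$. It follows that an orbit that never stops hits the walls alternately and has $V_n>3\varepsilon$ for all $n$. Its arrival speeds $V_n+2\dot L(t_n)$ exceed $\varepsilon$. Since the speed decreases in flight, the motion is regular. We have proved the following.

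\medskip
\noindent{\bf Lemma.} \emph{If $A\ge5\varepsilon^2$, every orbit in $\Omega$ is regular for all future times. If $A\le-5\varepsilon^2$, every motion either stops or is regular from its first collision on.}

\subsection{Fixed points and islands of regular motion}
\label{islands}

A fixed point of $F$ has flight time $T=2\pi j$, with $j$ a positive integer. Equation~(\ref{F}) gives
\begin{equation}
\sin\phi^*=\frac{\pi jA}{\varepsilon},\qquad V^*=\frac{1-\varepsilon\cos\phi^*}{\pi j}-\pi jA .
\label{fixed}
\end{equation}
Assume $j^2\varepsilon\le1/20$, which always holds for $j=1$. The speed along this orbit is at least $(1-\varepsilon)/(\pi j)-\varepsilon>\varepsilon$. The fixed point therefore exists, and is regular, whenever $\pi j|A|\le\varepsilon$.

Let $\pi j|A|<\varepsilon$ and take the root with $\cos\phi^*<0$. To study its stability we write Eq.~(\ref{F}) in terms of the mean speed $v_n=[L(t_n)+L(t_{n+1})]/T_n$:
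\begin{equation}
v_n-v_{n-1}=\tfrac12A(T_n+T_{n-1})-2\dot L(t_n).
\label{rec}
\end{equation}
Put $t_n=\phi^*+nT+s_n$, $x_n=s_{n+1}+s_n$ and $d_n=s_{n+1}-s_n$. With $\ell=L(\phi^*)>1$, define
\[
\lambda=\frac1T,\qquad \kappa=-\frac{T^2\varepsilon\cos\phi^*}{\ell},\qquad \nu=\frac{T^2\varepsilon\sin\phi^*}{\ell},\qquad
P_n=\frac{T^2}{2\ell}\Big(v_n-\frac{A x_n}{2}\Big)-T .
\]
Since $AT=2\varepsilon\sin\phi^*$, Eq.~(\ref{rec}) becomes
\begin{equation}
P_n-P_{n-1}=\kappa s_n+\frac\nu2s_n^2-\frac\kappa6s_n^3+O(s^4).
\label{recP}
\end{equation}
Expanding $v_n$ and omitting the index $n$, we find $P=-d+P^{(2)}+P^{(3)}+O(s^4)$, where
\begin{equation}
P^{(2)}=\lambda\Big(1-\frac\kappa8\Big)d^2-\frac{\lambda\kappa}{8}x^2-\frac{\lambda^2\nu}{2}xd,\qquad
P^{(3)}=-\lambda d\,P^{(2)}-\frac{\lambda\nu}{48}(x^3+3xd^2).
\label{P23}
\end{equation}
The linear part is $s_{n+1}-2s_n+s_{n-1}=-\kappa s_n$, and $0<\kappa<4\pi^2j^2\varepsilon<2$. The eigenvalues are thus $e^{\pm i\theta}$, with
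\[
\kappa=4\sin^2(\theta/2),\qquad 0<\theta<\pi/2 .
\]
In particular, there is no resonance of order four or less.

The map then has the Birkhoff normal form $\zeta\mapsto\zeta e^{i(\theta+\tau|\zeta|^2)}+O(|\zeta|^4)$. Moser's theorem \cite{SM} states that, for an analytic area-preserving map in this situation, $\tau\neq0$ implies that every neighbourhood of the fixed point contains invariant closed curves surrounding it. We now compute $\tau$.

Write $\zeta=\rho e^{i\psi}$, and rotate and scale $\zeta$ so that
\[
s=\rho\cos\psi+\rho^2(c_0+c_1\cos2\psi+c_2\sin2\psi)+O(\rho^3).
\]
Let $S=\sin(\theta/2)$ and $K=\cos(\theta/2)$, and let $\chi$ be the mean of two consecutive values of $\psi$. To second order,
\begin{align*}
x&=2\rho K\cos\chi+2\rho^2\,[c_0+\cos\theta\,(c_1\cos2\chi+c_2\sin2\chi)],\\
d&=-2\rho S\sin\chi+2\rho^2\sin\theta\,(c_2\cos2\chi-c_1\sin2\chi),\\
P^{(2)}&=\rho^2\,[\lambda S^2-\lambda S^2(3-2S^2)\cos2\chi+\lambda^2\nu SK\sin2\chi].
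\end{align*}
The difference in Eq.~(\ref{recP}) sends $\sin k\chi$ to $2\sin(k\theta/2)\cos k\psi$, and $\cos k\chi$ to $-2\sin(k\theta/2)\sin k\psi$. Using $4\sin^2\theta=\kappa(4-\kappa)$, the terms of order $\rho^2$ give
\begin{equation}
c_0=-\frac{\nu}{4\kappa},\qquad c_1=\frac{\nu\,[1-\lambda^2\kappa(4-\kappa)]}{4\kappa(3-\kappa)},\qquad c_2=-\frac{\lambda(6-\kappa)\sin\theta}{4(3-\kappa)} .
\label{cs}
\end{equation}
The coefficient of $\rho^3\sin\chi$ in $P^{(2)}+P^{(3)}$ is
\[
\Gamma=6\lambda S^2Kc_2+\lambda^2\nu S(c_1+2c_0)+\lambda^2S^3(5-2S^2).
\]
Its three terms come, in order, from the $d^2$ and $x^2$ terms of $P^{(2)}$, from the $xd$ term, and from $-\lambda dP^{(2)}$. The first harmonics in the cubic part of $s$ are annihilated by the linear recurrence. The coefficient of $\rho^3\cos\psi$ in Eq.~(\ref{recP}) therefore gives
\[
2\tau\sin\theta+2S\Gamma=\nu\Big(c_0+\frac{c_1}{2}\Big)-\frac\kappa8 .
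\]
Substituting Eq.~(\ref{cs}), we obtain
\begin{equation}
2\tau\sin\theta=-\frac{\nu^2(1-\lambda^2\kappa)\,[5-2\kappa+\lambda^2\kappa(4-\kappa)]}{8\kappa(3-\kappa)}
-\frac\kappa8\left[1-\frac{\lambda^2\kappa(12-4\kappa+\kappa^2)}{4(3-\kappa)}\right].
\label{twist}
\end{equation}
For $0<\kappa<2$ and $\lambda^2<1/39$ the first term is not positive, and the last bracket exceeds $1-6/39$. Hence $\tau<0$.

\medskip
\noindent{\bf Result 1.} \emph{For every positive integer $j$ with $j^2\varepsilon\le1/20$ and $\pi j|A|<\varepsilon$, the fixed point (\ref{fixed}) with $\cos\phi^*<0$ is stable and is surrounded by invariant closed curves. In particular, an island of regular motion exists for every $|A|<\varepsilon/\pi$.}

\medskip
For $\varepsilon=10^{-3}$ and the values $A=1.1\times10^{-4}$ and $A=-1.32\times10^{-4}$ of Ref.~\cite{LL}, this applies to $j=1$ and $j=2$. These are the islands observed there, near $V=0.32$ and $V=0.16$.

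\subsection{The critical value $|A|=\varepsilon/\pi$}
\label{critical}

The fixed points disappear at $|A|=\varepsilon/\pi$. This alone does not exclude other bounded orbits, since a fast particle collides many times per period, and each collision can change its speed by $2\varepsilon$. We show that the speed sampled once per period is nevertheless strictly monotone.

Let $A>\varepsilon/\pi$, and consider a motion that is regular on $[0,2\pi]$. At the two ends $\dot L=0$, so $U$ is continuous there and $I=(1-\varepsilon)U$. There are two cases.

\emph{(a) Any two collisions in $(0,\pi)$ are at least $2\pi/3$ apart.} There are then at most two of them. If there are two, at $t'<t''$, we have $\sin t'+\sin t''\le2\cos[(t''-t')/2]\le1$. Collisions in $[\pi,2\pi]$ have $\sin t_n\le0$. Hence $\sum\sin t_n\le1$ over the period, and Eq.~(\ref{flow}) gives
\begin{equation}
U(2\pi)-U(0)=2\pi A-2\varepsilon\sum\sin t_n\ge2(\pi A-\varepsilon).
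\label{slow}
\end{equation}

\emph{(b) Two consecutive collisions in $(0,\pi)$ are less than $2\pi/3$ apart.} Between them $y$ increases by $2$. By Eq.~(\ref{yI}) there is a time $t_*\in(0,\pi)$ with
\[
I(t_*)>3(1-\varepsilon)^2/\pi .
\]
We first turn this into a bound on the average of $I$. Let
\[
\Lambda(t)=\int_0^tL\,dt',\qquad M(t)=\int_0^tL\,|\cos t'|\,dt' .
\]
Since $|z\ddot L|\le\varepsilon L|\cos t|$, Eq.~(\ref{yI}) implies
\[
I(t)\ge I(t_*)+A[\Lambda(t)-\Lambda(t_*)]-\varepsilon|M(t)-M(t_*)| .
\]
Denote by $\langle\cdot\rangle$ the average over $[0,2\pi]$ with density $L/(2\pi)$. We have $\langle\Lambda\rangle=\pi\ge\Lambda(t_*)$. Also $L(2\pi-t)=L(t)$ and $M(2\pi-t)=4-M(t)$, while $|M-m|+|4-M-m|\le4$ for all $M,m\in[0,4]$. Thus $\langle|M-M(t_*)|\rangle\le2$, and
\begin{equation}
\langle I\rangle\ge\frac{3(1-\varepsilon)^2}{\pi}-2\varepsilon>\frac34 .
\label{meanI}
\end{equation}
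At $\varepsilon=1/20$ the middle expression exceeds $0.76$, and it is larger for smaller $\varepsilon$.

Now put $g=L^3\ddot L$ and $Q=y^2/2-1/4$. The function $Q$ is continuous at collisions and $|Q|\le1/4$. Equation~(\ref{yI}) gives the exact identity
\begin{equation}
\frac{d}{dt}\Big(\frac{I^2}{2}+gQ\Big)=ALI+\dot g\,Q .
\label{identity}
\end{equation}
The function $g=\varepsilon\cos t\,(1-\varepsilon\cos t)^3$ is monotone on $[0,\pi]$ and on $[\pi,2\pi]$. Its total variation is $4\varepsilon(1+3\varepsilon^2)$, and $g(0)=g(2\pi)=\varepsilon(1-\varepsilon)^3$. Integrating Eq.~(\ref{identity}) and using Eq.~(\ref{meanI}),
\begin{equation}
\frac{I(2\pi)^2-I(0)^2}{2}\ge2\pi A\langle I\rangle-\varepsilon(1+3\varepsilon^2)-\frac{\varepsilon(1-\varepsilon)^3}{2}\ge\frac32(\pi A-\varepsilon).
\label{fast}
\end{equation}

Equations~(\ref{slow}) and (\ref{fast}) cover all regular motions with $A>\varepsilon/\pi$. The symmetry (\ref{reversal}) transfers them to $A<-\varepsilon/\pi$. On every period $[2\pi k,2\pi(k+1)]$ during which the motion is regular, we therefore have
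\begin{equation}
\operatorname{sgn}(A)\left[U(2\pi k+2\pi)^2-U(2\pi k)^2\right]\ge\min\{3(\pi|A|-\varepsilon),\,4(\pi|A|-\varepsilon)^2\}>0 .
\label{monotone}
\end{equation}

Since $\varepsilon/\pi>5\varepsilon^2$, the Lemma applies. For $A>\varepsilon/\pi$ the motion stays regular and $U(2\pi k)\to\infty$. Because $\dot I$ is bounded, $V_n\to\infty$ as well. For $A<-\varepsilon/\pi$, Eq.~(\ref{monotone}) cannot hold for all large $k$, so the particle stops. For $|A|\le\varepsilon/\pi$, the fixed point with $j=1$ neither stops nor accelerates.

\medskip
\noindent{\bf Result 2.} \emph{The phase space $\Omega$ contains an orbit that has bounded velocity and never stops if and only if $|A|\le\varepsilon/\pi$. For $A>\varepsilon/\pi$ every orbit in $\Omega$ has $V_n\to\infty$. For $A<-\varepsilon/\pi$ every motion stops.}

\medskip
The threshold does not depend on $B$ or $C$, and has no corrections of higher order in $\varepsilon$. Without electric field, it says that the wall can keep the particle bouncing forever exactly when $f_k\le\varepsilon/\pi$.

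\subsection{Growth and decay of energy: an analytical description}
\label{energy}

We now take any $A\neq0$ and describe the motion at high velocity. The constants in $O(\cdot)$ depend only on $\varepsilon$ and $A$, unless stated otherwise. Define
\[
W=I+\frac{g}{I}\Big(\frac{y^2}{2}-\frac16\Big)-\frac{L^2\dot g}{I^2}\,\frac{y^3-y}{6} .
\]
This function is continuous at collisions. When it is differentiated with Eq.~(\ref{yI}), the second term cancels $-z\ddot L=-gy/L^2$, and the third cancels the resulting term of order $1/I$. For $I\ge1$,
\[
W=I+O(I^{-1}),\qquad \dot W=AL+O(I^{-2}).
\]
Fix $I_*\ge3$ so large that $|W-I|\le1$ and $\dot W/A\ge1/2$ whenever $I\ge I_*$. In this region $U\ge I/L-\varepsilon>\varepsilon$, so the motion is regular.

On a time interval where $I\ge I_*$, the function $W$ is monotone and
\[
\int I^{-2}dt\le\frac{2}{|A|}\int_2^\infty\frac{dW}{(W-1)^2}=\frac{2}{|A|} .
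\]
Consequently $I(t)=I(t_0)+A(t-t_0)+O(1)$, however long the interval is. The number of flights satisfies $2n=\int_{t_0}^{t_n}IL^{-2}dt$, and $L^{-2}$ has mean value $(1-\varepsilon^2)^{-3/2}$. Integrating its oscillating part by parts, we find
\begin{equation}
I_n^2=I_0^2+4A(1-\varepsilon^2)^{3/2}\,n+O(I_0+I_n),\qquad I_n=(1-\varepsilon\cos\phi_n)(V_n+\varepsilon\sin\phi_n).
\label{law}
\end{equation}
The series in Ref.~\cite{LL} is the expansion of $(V_0^2+4An)^{1/2}$. Equation~(\ref{law}) holds during the whole decay down to $I_*$. It also shows that the complete model has a different coefficient, and a modulation by the width $L$.

If $A>0$ and $I>I_*+2$ at some time, the monotonicity of $W$ keeps $I$ above $I_*$ forever. Then
\begin{equation}
(1-\varepsilon\cos\phi_n)\,V_n=2(1-\varepsilon^2)^{3/4}\sqrt{An}+O(1),
\label{growth}
\end{equation}
with a constant that depends on the orbit. In particular, every unbounded orbit obeys Eq.~(\ref{growth}). If $A<0$, then $I$ never exceeds $\max(I_0,I_*)+2$ on a regular motion. From $I_0>I_*$ it falls to $I_*$ after $I_0^2/[4|A|(1-\varepsilon^2)^{3/2}]+O(I_0)$ collisions.

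Let the \emph{trapped set} $\mathcal T$ consist of the points whose orbit under $F$ is defined and bounded for all $n\in\mathbb Z$. It contains the islands of Result~1. It is bounded: for $A>0$ it lies in $I\le I_*+2$, and the symmetry (\ref{reversal}) gives the case $A<0$.

It remains to see that $\mathcal T$ captures almost nothing from outside, which follows from Schwarzschild's classical argument \cite{AKN}. Let $E_k$ be the set of points whose forward orbit is defined and has $V_n\le k$ for all $n\ge0$. It has finite area, and $F(E_k)\subset E_k$. Since $F$ is injective and preserves the area (\ref{area}), each $F^n(E_k)$ has full area in $E_k$. Almost every point of $E_k$ thus belongs to $\bigcap_nF^n(E_k)\subset\mathcal T$. Combining this with the Lemma and Results~1 and~2 gives the global picture.

\medskip
\noindent{\bf Result 3.} \emph{Let $|A|\ge5\varepsilon^2$. The set $\mathcal T$ is bounded and invariant. It has positive area if $|A|<\varepsilon/\pi$ and is empty if $|A|>\varepsilon/\pi$. Almost every point of $\Omega\setminus\mathcal T$ accelerates according to Eq.~(\ref{growth}) if $A>0$, and stops if $A<0$.}

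\medskip
Both parameter sets of Ref.~\cite{LL} satisfy $5\varepsilon^2<|A|<\varepsilon/\pi$. Result~3 proves the coexistence reported there, and shows that no third behaviour occupies a positive area. In particular, the spiral attractors of the simplified map, in which the position of the wall is frozen, have no counterpart in the complete model.

\subsection{Two-dimensional billiards with friction}
\label{plane}

Consider a particle in a planar billiard with periodically moving boundary and pure friction, $\dot{\mathbf v}=A\mathbf v/|\mathbf v|$ with $A<0$. This vector field has divergence $A/|\mathbf v|$, whereas in one dimension the divergence is zero. An elastic reflection reverses the normal relative velocity and preserves phase volume.

Along trajectories that do not stop and have finitely many collisions per period, all transversal, the map over one period thus has Jacobian $\exp(A\int dt/|\mathbf v|)<1$. It cannot send a set of such trajectories with finite positive volume onto itself. Conservative islands are therefore impossible.

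The islands can survive in another form. Take the breathing circle \cite{KP} of radius $L(t)$, with $-\varepsilon/\pi<A<0$. Motion along a diameter obeys Eq.~(\ref{flow}). Up to a rotation, a collision is described by the angular momentum $J$ and by $\xi=(\phi,V)$, where $V$ is the inward normal velocity. Collisions conserve $J$. In flight the direction is constant, so $J$ is proportional to the speed. Near $(\xi^*,0)$, with $\xi^*$ a fixed point from Result~1, the collision map is analytic and satisfies
\[
|\xi_{n+1}-F(\xi_n)|\le c|J_n|,\qquad |J_{n+1}|\le\gamma|J_n| .
\]
We can take $\gamma<1$, because the ratio of final to initial speed at $\xi^*$ is $(V^*+AT)/V^*<1$.

Choose $b>1$ with $b^2\gamma<1$, and a norm in which $DF(\xi^*)$ is a rotation. By Result~1 there is an invariant closed disc $D$ around $\xi^*$, so small that these estimates hold on it and $F^{\pm1}$ have Lipschitz constant $b$. Start with $\xi_0$ in the interior of $D$, and let $r_n$ be the distance from $\xi_n$ to $\partial D$. Since $\partial D$ is invariant,
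\[
r_{n+1}\ge r_n/b-c|J_0|\gamma^n .
\]
By induction, $\xi_n$ stays inside $D$ with $b^nr_n\ge r_0-bc|J_0|/(1-b\gamma)$, provided that $|J_0|$ is small enough for the right-hand side to be positive. This condition defines an open set of initial data.

Moreover, the points $\eta_n=F^{-n}(\xi_n)$ satisfy $|\eta_{n+1}-\eta_n|\le bc|J_0|(b\gamma)^n$. They converge to some $\eta\in D$, and $|\xi_n-F^n(\eta)|=O((b^2\gamma)^n)$.

\medskip
\noindent{\bf Result 4.} \emph{A planar billiard with dry friction has no invariant set of finite positive volume made of the trajectories described above. In the breathing circle with $-\varepsilon/\pi<A<0$, however, a non-empty open set of trajectories never stops. Up to rotations, each of them converges exponentially to a diametral orbit in an island of $F$.}

\section{Conclusions}
\label{conclusions}

We analysed the complete Fermi-Ulam model with dry friction and an electric field for $0<\varepsilon\le1/20$. Its phase space changes globally at $|A|=\varepsilon/\pi$. Below this value the twist coefficient (\ref{twist}) never vanishes, and islands of regular motion are always present. Above it the speed sampled once per period is strictly monotone, and every orbit accelerates or stops.

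For $|A|\ge5\varepsilon^2$, almost every orbit outside the bounded trapped set has the same fate as above the threshold. At high velocity, growth and decay follow the single law (\ref{law}). In two dimensions friction contracts phase volume, and in the breathing circle the islands become attracting families of diametral orbits.

Two ranges remain open. We have not determined the largest $\varepsilon$ for which the threshold equals $\varepsilon/\pi$. For $0<|A|<5\varepsilon^2$, Results~1 and~2 and Eq.~(\ref{law}) still hold, but repeated collisions with the moving wall may recur, and we have not excluded additional attractors at low velocity.

\end{document}
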